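\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\fy}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dH}[1]{\dot H^{#1}(\Omega)}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\title{Sharp Error Estimates for Fully Discrete\\ Backward Subdiffusion Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
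\maketitle

\begin{abstract}
We determine, up to constant factors, the worst-case error of fully discrete quasi-boundary value schemes for the backward subdiffusion problem, with linear finite elements in space and backward Euler convolution quadrature in time. The estimates are two-sided. They cover every time level and both smooth and nonsmooth data, and they assume no relation between the noise level $\delta$, the regularization parameter $\gamma\ge0$, the mesh size $h$ and the time step $\tau$. For the standard scheme, we show that the term $h^2/\gamma$ in the known bounds cannot be removed on general quasi-uniform meshes. It is caused by the $L^2$ projection of the observation. After replacing this projection by a stabilized Ritz projection, the error for initial data in $\dot H^q$ is of exact order $(\gamma+h^2)^{q/2}+\tau+\delta/(\gamma+h^2)$. The optimal accuracy $\delta^{q/(q+2)}$ is then reached with $\delta^{-d/(q+2)}$ spatial unknowns instead of $\delta^{-d/2}$, and this number is minimal.
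\end{abstract}

\section{Introduction}
Suppose that $\Om\subset\mathbb{R}^d$, $d\ge1$, is a bounded convex domain which is either smooth or a polyhedron. For $\al\in(0,1)$ and $T>0$, we study the subdiffusion model
\begin{equation}\label{eq:pde}
\partial_t^\al u-\Delta u=0\ \text{ in }\Om\times(0,T],\qquad
u=0\ \text{ on }\partial\Om\times(0,T],\qquad u(0)=u_0\ \text{ in }\Om,
\end{equation}
with the Caputo derivative $\partial_t^\al u(t)=\frac1{\Gamma(1-\al)}\int_0^t(t-s)^{-\al}u'(s)\dd s$. A known source term can be removed by linearity. The backward problem asks for $u(t)$, $0\le t\le T$, given an observation $g^\delta$ of $g=u(T)$ such that
\[
\|g^\delta-g\|_{L^2(\Om)}\le\delta .
\]

Equation \eqref{eq:pde} models transport that is slower than normal diffusion, and its memory has a marked effect on the backward problem. Sakamoto and Yamamoto \cite{SY} showed that passing from $u(T)$ to $u_0$ costs exactly two derivatives. Yang and Liu \cite{YL} regularized the problem by the quasi-boundary value method, which imposes $\gamma u(0)+u(T)=g^\delta$ with a small $\gamma>0$; see also \cite{Hao}. The first analysis of a discrete version is due to Zhang and Zhou \cite{ZZ20}. Let $X_h$ be the piecewise linear finite element space with mesh size $h$, let $A_h$ be the discrete negative Laplacian, and let $\bar\partial_\tau^\al$ be the backward Euler convolution quadrature on the grid $t_n=n\tau$, $\tau=T/N$. One seeks $U_0,\dots,U_N\in X_h$ with
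\begin{equation}\label{eq:scheme}
\bar\partial_\tau^\al(U_n-U_0)+A_hU_n=0\quad(1\le n\le N),\qquad
\gamma U_0+U_N=Q_hg^\delta .
\end{equation}
In \cite{ZZ20}, the operator $Q_h$ is the $L^2$ projection $P_h$. We measure the accuracy by the worst-case error
\[
\cE_n=\sup\big\{\|U_n-u(t_n)\|_{L^2(\Om)}:\ \|u_0\|_{\dH q}\le1,\ \|g^\delta-g\|_{L^2(\Om)}\le\delta\big\}.
\]
For $q\in[0,2]$ and $\ell_h=\max(1,|\ln h|)$, Theorem 4.1 and Remark 4.1 of \cite{ZZ20} give
\[
\cE_0\le c\big(\gamma^{q/2}+\delta\gamma^{-1}+\gamma^{q/2-2}(h^2\ell_h^{1-q/2}+\tau)\big),
\]
together with related bounds for $n\ge1$. The same authors later proved \cite[Theorem 4.1]{ZZ23}
\[
\cE_0\le c\big(\gamma^{q/2}+(\delta+h^2)\gamma^{-1}+\tau|\ln\tau|(1+h^2\gamma^{-1})\big),
\]
also for time-dependent coefficients under a restriction on $T$. Wu, Yang and Zhou treated semilinear equations \cite{WYZa} and the joint recovery of $u_0$ and a potential \cite{WYZb}. In \cite{WYZb}, the backward problem contributes the terms
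\begin{equation}\label{eq:known}
\gamma^{q/2}+(\delta+h^2)\gamma^{-1}+\tau ,
\end{equation}
which is the best form of the bound known to us. See \cite{JZ} for a general account of the subject.

The bound \eqref{eq:known} yields the optimal rate $\delta^{q/(q+2)}$ only if $h=O(\delta^{1/2})$. Yet a mesh of size $\delta^{1/(q+2)}$ already approximates $u_0$ to this accuracy. One would therefore like to replace $h^2/\gamma$ by the approximation error $h^q$, so that no discretization error is amplified. We prove that this is impossible for $Q_h=P_h$, and possible for another choice of $Q_h$.

To state the results, let $0\le\gamma\le1$, $0\le q\le2$, and set
\begin{equation}\label{eq:defB}
\begin{gathered}
\sigma_n=\gamma+h^2+t_n^\al,\qquad a_0=0,\qquad
a_n=\Big(\frac1n-\frac1N\Big)t_n^\al=\tau t_n^{\al-1}\Big(1-\frac{t_n}T\Big)\quad(n\ge1),\\
\cB_0=(\gamma+h^2)^{q/2}+\tau,\qquad
\cB_n=(\gamma+h^2+a_n)\,\sigma_n^{q/2-1}\quad(n\ge1).
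\end{gathered}
\end{equation}
We construct an operator $\Pi_h$, evaluated by local integrals of the data and one discrete Poisson solve, such that (Theorem \ref{thm:main})
\begin{equation}\label{eq:intro1}
\cE_n\asymp\cB_n+\frac{\delta}{\sigma_n},\qquad 0\le n\le N,\qquad\text{for }Q_h=\Pi_h .
\end{equation}
The upper bound holds on all shape-regular meshes, and the lower bound on all quasi-uniform meshes. For the scheme of \cite{ZZ20} on quasi-uniform meshes, we prove (Theorem \ref{thm:Ph})
\begin{equation}\label{eq:intro2}
\cE_n\le c\Big(\cB_n+\frac{\delta+h^2}{\sigma_n}\Big),\qquad0\le n\le N,\qquad\text{for }Q_h=P_h,
\end{equation}
and every such mesh has a simple refinement on which the reverse inequality holds.

By \eqref{eq:intro1}, the choice $\gamma=0$, $h\asymp\delta^{1/(q+2)}$, $\tau\asymp\delta^{q/(q+2)}$ recovers $u_0$ at the optimal rate, in a space whose dimension has the smallest possible order. For $q=2$ this dimension is the square root of the one required by \eqref{eq:known}. The estimates also improve the known ones at positive times. For $u_0\in L^2(\Om)$ and fixed $t_n>0$, either scheme has accuracy $O(\delta)$ with $\gamma=O(\delta)$, $h=O(\delta^{1/2})$ and $\tau=O(\delta)$, whereas \cite{ZZ20} requires $h\ell_h^{1/2}=O(\delta)$ and $\tau=O(\delta^2)$.

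Several ingredients are borrowed. That discretization alone can regularize is classical \cite{Natterer}. The operator $\Pi_h$ uses the partition of unity method \cite{MB} and the device of smoothing test functions while restoring their moments by bubbles, as in Veeser and Zanotti \cite{VZ}. Ritz projections modified by a smoother appear, for a different purpose, in \cite{NRY}, and a two-grid approximation of the Laplacian of noisy data is used in \cite{WYZb}. The analysis in time rests on the known complete monotonicity of the backward Euler quadrature \cite{LW,Lizama}.

Section \ref{sec:prelim} collects facts about the continuous problem. Section \ref{sec:space} treats the spatial discretization and constructs $\Pi_h$. The error estimates are proved in Section \ref{sec:full}, and Section \ref{sec:param} applies them to the choice of parameters. We write $a\asymp b$ if $c^{-1}b\le a\le cb$. Positive constants $c,C$ may depend on $\al$, $T$, $\Om$ and the constants in the hypotheses on the mesh and on $Q_h$, but not on $\delta,\gamma,h,\tau,n$. We always assume $h\le h_0$, where $h_0\le1$ is a sufficiently small constant of the same kind.

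\section{Preliminaries}\label{sec:prelim}

\subsection{The solution operator and the Mittag-Leffler function}
Let $A=-\Delta$ with the Dirichlet condition, with eigenvalues $\la_1\le\la_2\le\dots$ and orthonormal eigenfunctions $\fy_j$, where $\fy_1>0$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Om)$, and $\|v\|_s=\|A^{s/2}v\|$ for the norm of $\dH s=D(A^{s/2})$. These spaces form an interpolation scale. By convexity, $\dH2=H^2(\Om)\cap H_0^1(\Om)$ with equivalent norms. Weyl's law $\la_j\asymp j^{2/d}$ shows that
\begin{equation}\label{eq:weyl}
\text{for each $\Lambda>0$ there is a $j$ with }\ \Lambda\le\la_j\le c\max(\Lambda,1).
\end{equation}
The solution of \eqref{eq:pde} is $u(t)=F(t)u_0$, where $F(t)=E_{\al,1}(-t^\al A)$ and $E_{\al,1}(z)=\sum_{j\ge0}z^j/\Gamma(\al j+1)$; see \cite{SY}. The first statement below follows from \cite[Theorem 4]{Simon}. For the second, see \cite{Mainardi}.

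\begin{lemma}\label{lem:ML}
For $x\ge0$ we have $E_{\al,1}(-x)\asymp(1+x)^{-1}$. For $\la>0$, $t\ge0$ and $\operatorname{Re}z>0$,
\[
E_{\al,1}(-\la t^\al)=\int_0^\infty \ee^{-st}\cK_\la(s)\dd s,\qquad
\frac{z^{\al-1}}{z^\al+\la}=\int_0^\infty\frac{\cK_\la(s)}{z+s}\dd s,
\]
where
\[
\cK_\la(s)=\frac{\sin\al\pi}{\pi}\,\frac{\la s^{\al-1}}{s^{2\al}+2\la s^\al\cos\al\pi+\la^2}
\asymp\frac{\la s^{\al-1}}{(\la+s^\al)^2}.
\]
\end{lemma}

In particular, $F(T)$ is an isomorphism from $\dH s$ onto $\dH{s+2}$ for every $s\ge0$.

\subsection{Limits on the accuracy of any method}
The following standard bounds serve as benchmarks.

\begin{lemma}\label{lem:minimax}
Let $q>0$, $0<\delta\le1$ and $t\in[0,T]$, and put $\sigma_*=t^\al+\delta^{2/(q+2)}$. Every method for recovering $u(t)$ from $g^\delta$ has worst-case error at least $c\delta/\sigma_*$ over $\|u_0\|_q\le1$. If $t=0$ and the method takes values in a fixed space of dimension $M\ge1$, its worst-case error is also at least $cM^{-q/d}$.
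\end{lemma}
\begin{proof}
By \eqref{eq:weyl}, choose $\la_j\asymp1/\sigma_*$, and let $u_0=\pm\epsilon\delta\la_j\fy_j$. For a small constant $\epsilon$ we have $\|u_0\|_q\le1$ and $\|g\|\le\delta$, so both signs are compatible with $g^\delta=0$. By Lemma \ref{lem:ML}, the two solutions differ at time $t$ by at least $c\delta/\sigma_*$. For the second claim, take $u_0\in\operatorname{span}(\fy_1,\dots,\fy_{M+1})$ orthogonal to the given space, with $\|u_0\|_q=1$. The error is at least $\|u_0\|\ge\la_{M+1}^{-q/2}$.
\end{proof}

\section{Spatial discretization by the finite element method}\label{sec:space}

\subsection{Finite element spaces and the direct problem}
Let $\cT_h$ be a face-to-face triangulation of $\Om_h\subset\Om$ by simplices of diameter at most $h$. Its boundary vertices lie on $\partial\Om$, the set $\Om\setminus\Om_h$ lies within distance $h$ of $\partial\Om$, and $\Om_h=\Om$ if $\Om$ is a polyhedron. The space $X_h\subset H_0^1(\Om)$ consists of the continuous piecewise linear functions that are zero outside $\Om_h$. Let $P_h$ and $R_h$ be the orthogonal projections onto $X_h$ for $(\cdot,\cdot)$ and $(\nabla\cdot,\nabla\cdot)$, and define $A_h$ on $X_h$ by $(A_h\xi,\chi)=(\nabla\xi,\nabla\chi)$. Then $A_hR_h=P_hA$ on $\dH2$, and the eigenvalues of $A_h$ are at least $\la_1$. Our standing hypothesis is the usual estimate for shape-regular meshes \cite[Chapter 1]{Thomee},
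\begin{equation}\label{eq:ritz}
\|v-R_hv\|\le c_0h^2\|v\|_2\qquad\forall v\in\dH2 .
\end{equation}
Put $G=A^{-1}$ and $G_h=A_h^{-1}P_h=R_hG$. Both are selfadjoint on $L^2(\Om)$, and $((G-G_h)v,v)=\|\nabla(I-R_h)Gv\|^2$. Hence \eqref{eq:ritz} is equivalent to
\begin{equation}\label{eq:G}
0\le G-G_h\le c_0h^2I,
\end{equation}
and it persists, with the same $c_0$, when $X_h$ is enlarged.

We call $\cT_h$ \emph{quasi-uniform} if $|K|\ge\rho h^d$ for all $K\in\cT_h$ and a fixed $\rho>0$. Each element then contains a ball of radius $ch$, and the inverse inequality $\|A_h\chi\|\le ch^{-2}\|\chi\|$ holds. Quasi-uniformity is assumed only where stated.

Let $F_h(t)=E_{\al,1}(-t^\al A_h)$. The first estimate below is a known bound for the direct problem; see \cite{JLZ,JZ}. The second says that the semidiscrete solution at time $T$ is close to the Ritz projection of $g$ even after $A_h$ is applied. This is why $R_hg$ is the right discrete observation.

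\begin{lemma}\label{lem:direct}
For $t\in[0,T]$ and $q\in[0,2]$,
\begin{align}
\|(F(t)-F_h(t)P_h)v\|&\le ch^2(h^2+t^\al)^{q/2-1}\|v\|_q,\label{eq:dir1}\\
\|A_h(R_hF(T)-F_h(T)P_h)v\|&\le ch^2\|v\|.\label{eq:dir2}
\end{align}
\end{lemma}
\begin{proof}
For $t>0$, let $\Gamma_t$ consist of the arc $|z|=1/t$, $|\arg z|\le3\pi/4$, and the rays $|z|\ge1/t$, $\arg z=\pm3\pi/4$. Laplace inversion gives
\[
F(t)=\frac1{2\pi\mathrm i}\int_{\Gamma_t}\ee^{zt}z^{\al-1}(z^\al+A)^{-1}\dd z,
\]
and likewise for $F_h(t)$. By scaling, $\int_{\Gamma_t}|\ee^{zt}||z|^{\beta-1}|\mathrm dz|=c_\beta t^{-\beta}$. With $w=z^\al$,
\begin{equation}\label{eq:Z}
Z(w):=(w+A)^{-1}-(w+A_h)^{-1}P_h=(I+wG_h)^{-1}(G-G_h)(I+wG)^{-1}.
\end{equation}
Since $|1+ws|\ge c(1+|w|s)$ for $s\ge0$, we get $\|Z(w)v\|\le ch^2\min(\|v\|,|w|^{-1}\|v\|_2)$. So the left side of \eqref{eq:dir1} is bounded by $ch^2t^{-\al}\|v\|$ and by $ch^2\|v\|_2$. It is also bounded by $c\|v\|$, and the last two bounds remain valid at $t=0$ by \eqref{eq:ritz}. This proves \eqref{eq:dir1} for $q=0$ and $q=2$, and interpolation gives the rest. Finally, $A_hR_h=P_hA$ implies
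\[
A_hR_h(w+A)^{-1}-A_h(w+A_h)^{-1}P_h=-wP_hZ(w),
\]
and integration over $\Gamma_T$ yields \eqref{eq:dir2}.
\end{proof}

The next two lemmas are needed only for the lower bounds.

\begin{lemma}\label{lem:eig}
There are $c_*,\kappa>0$ such that $A_h$ has an eigenvalue in $[\Lambda,\kappa\max(\Lambda,1)]$ whenever $0<\Lambda\le c_*h^{-2}$.
\end{lemma}
\begin{proof}
Take $\la_j$ from \eqref{eq:weyl}. If $c_*$ and $h_0$ are small, then $c_0h^2\le1/(2\la_j)$. By \eqref{eq:G} and the min-max principle, the $j$th largest eigenvalue of $G_h$ lies in $[1/(2\la_j),1/\la_j]$. Its reciprocal is an eigenvalue of $A_h$.
\end{proof}

From now on we fix a ball $B(x_0,2\ell_0)$ whose closure lies in $\Om$. For small $h_0$ it is contained in $\Om_h$, and $2h\le\ell_0$.

\begin{lemma}\label{lem:best}
Let $\cT_h$ be quasi-uniform, $t\in[0,T]$ and $q\in[0,2]$. There is a $u_0$ with $\|u_0\|_q\le1$ and
\[
\inf_{\chi\in X_h}\|F(t)u_0-\chi\|\ge ch^2(h^2+t^\al)^{q/2-1}.
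\]
\end{lemma}
\begin{proof}
Put $\ell=\max(2h,\min(t^{\al/2},\ell_0))$, so that $\ell^2\asymp h^2+t^\al$. Fix $\psi\in C_c^\infty(B(0,2))$ with $\psi(x)=|x|^2$ for $|x|\le1$, and let $v(x)=\ell^{-d/2}\psi((x-x_0)/\ell)$. Then $\|v\|_s\le c\ell^{-s}$ for $s=0,4$, and hence for $s\in[0,4]$. By Lemma \ref{lem:ML},
\[
\|F(t)^{-1}v\|_q\le c(\|v\|_q+t^\al\|v\|_{q+2})\le c\ell^{-q}.
\]
Each element $K$ contains a ball of radius $ch$, so the $L^2(K)$ distance from $|x-x_0|^2$ to the affine functions is at least $ch^2|K|^{1/2}$. The elements meeting $B(x_0,\ell/2)$ cover this ball and lie in $B(x_0,\ell)$. Summing over them gives $\|v-\chi\|\ge ch^2\ell^{-2}$ for all $\chi\in X_h$. Now take $u_0=c\ell^qF(t)^{-1}v$.
\end{proof}

\subsection{A stabilized Ritz projection of the observation}
On $X_h$ we use the norm $\|\chi\|_*=\|\chi\|+h^2\|A_h\chi\|$. We call a linear map $Q_h:L^2(\Om)\to X_h$ \emph{admissible} if
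\begin{equation}\label{eq:adm}
\|Q_hv\|_*\le c\|v\|\quad\forall v\in L^2(\Om),\qquad
\|(Q_h-R_h)v\|_*\le ch^2\|v\|_2\quad\forall v\in\dH2 .
\end{equation}
On quasi-uniform meshes $P_h$ is admissible, by the inverse inequality and $P_h-R_h=P_h(I-R_h)$. The projection $R_h$ itself cannot be applied to data in $L^2(\Om)$. We now build an admissible operator that agrees with $R_h$ up to $O(h^4)$ on $\dH4$.

Choose a maximal $h/2$-separated set $\{x_j\}_{j\ge1}$ in $\Om$, and put
\[
O_j=B(x_j,h),\qquad\omega_j=\Om\cap O_j,\qquad\omega_j^*=\Om\cap B(x_j,5h).
\]
These sets are convex and have bounded overlap. Each $\omega_j$ contains a homothetic copy of $\Om$, and hence a ball $B(y_j,2\epsilon_0h)$ with $\epsilon_0$ depending only on $\Om$. Take a smooth partition of unity $\{\theta_j\}$ on $\overline\Om$ with $\theta_j$ supported in $O_j$ and $|D^i\theta_j|\le ch^{-i}$ for $i\le2$. Let $\mathbb P_k$ denote the polynomials of degree at most $k$, and define local spaces $V_j$ as follows.
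\begin{itemize}
\item If $O_j$ does not meet $\partial\Om$, then $V_j=\mathbb P_1$.
\item If $O_j$ meets $\partial\Om$ and $\Om$ is smooth, then $V_j$ is spanned by $\varrho=\operatorname{dist}(\cdot,\partial\Om)$.
\item If $O_j$ meets $\partial\Om$ and $\Om$ is a polyhedron, then $V_j$ consists of the affine functions that vanish on every facet meeting $O_j$.
\end{itemize}
Let $\pi_j$ be the $L^2(\omega_j)$ projection onto $V_j$, and set $M_hv=\sum_j\theta_j\pi_jv$. This function is smooth on $\overline\Om$ and vanishes on $\partial\Om$. We write $\|v\|_{h,\omega}^2=\sum_{i=0}^2h^{2i}|v|_{H^i(\omega)}^2$.

\begin{lemma}\label{lem:M}
We have $\|M_hv\|_{h,\Om}\le c\|v\|$ for $v\in L^2(\Om)$, and $\|v-M_hv\|_{h,\Om}\le ch^2\|v\|_2$ for $v\in\dH2$.
\end{lemma}
\begin{proof}
For $p\in V_j$ we have $\|p\|_{h,\omega_j}\le c\|p\|_{L^2(\omega_j)}$. For affine $p$ this follows by scaling. For $p=\varrho$ it holds because $\|\varrho\|_{h,\omega_j}\le ch^{1+d/2}$ and $\varrho\ge\epsilon_0h$ on $B(y_j,\epsilon_0h)$. The first bound follows from the product rule and bounded overlap. Next, $v-M_hv=\sum_j\theta_j(v-\pi_jv)$, and $v-\pi_jv=(I-\pi_j)(v-p)$ for $p\in V_j$. So the second bound follows once we find $p\in V_j$ with
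\begin{equation}\label{eq:local}
\|v-p\|_{h,\omega_j}\le ch^2\|v\|_{H^2(\omega_j^*)}.
\end{equation}
If $O_j$ does not meet $\partial\Om$, this is the Bramble--Hilbert lemma.

Let $\Om$ be smooth and $y\in O_j\cap\partial\Om$. Use coordinates centred at $y$, with $x'$ tangential, and let $\Phi(x)=(x',\varrho(x))$. Near $y$ this is a diffeomorphism with $D\Phi(y)=I$, and $\Phi$ and $\Phi^{-1}$ have $C^2$ bounds that are uniform in $y$. For small $h_0$ it maps $\omega_j$ into the upper half of $B(0,3h)$, whose preimage lies in $\omega_j^*$. Since $v=0$ on $\partial\Om$, the odd extension of $v\circ\Phi^{-1}$ belongs to $H^2(B(0,3h))$. Its $L^2$ projection onto $\mathbb P_1$ is odd in the last variable, so it is a multiple of that variable. Applying the Bramble--Hilbert lemma and transforming back gives \eqref{eq:local} with $p$ a multiple of $\varrho$.

Let $\Om$ be a polyhedron, and put $\mu=h^{2-d/2}|v|_{H^2(\omega_j^*)}$. Choose $p_0\in\mathbb P_1$ with $\|v-p_0\|_{h,\omega_j^*}\le ch^{d/2}\mu$. If a facet $\Sigma$ meets $O_j$, then $\Sigma\cap B(x_j,2h)$ contains a $(d-1)$-dimensional ball of radius $ch$. There $v=0$, so the scaled trace inequality and equivalence of norms on $\mathbb P_1$ give $|p_0|\le c\mu$ on that ball. Consequently
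\[
|p_0-s_\Sigma\varrho_\Sigma|\le c\mu\quad\text{on }O_j,
\]
where $\varrho_\Sigma$ is the signed distance to the hyperplane of $\Sigma$ and $s_\Sigma=\nabla p_0\cdot\nabla\varrho_\Sigma$. If no other facet meets $O_j$, then $p=s_\Sigma\varrho_\Sigma$ satisfies \eqref{eq:local}. If a second facet $\Sigma'$ meets $O_j$, it is not parallel to $\Sigma$ when $h_0$ is small. Then $|s_\Sigma\nabla\varrho_\Sigma-s_{\Sigma'}\nabla\varrho_{\Sigma'}|\le c\mu/h$ forces $|s_\Sigma|\le c\mu/h$. Thus $|p_0|\le c\mu$ on $O_j$, and $p=0$ satisfies \eqref{eq:local}.
\end{proof}

Next we restore local moments. Fix an integer $k\ge1$; the value $k=1$ suffices except in Theorem \ref{thm:high}. Let $\beta_j(x)=(1-|x-y_j|^2/(\epsilon_0h)^2)_+^2$. For $w\in L^2(\Om)$, define $Y_hw=\sum_j\beta_jp_j\in\dH2$, where $p_j\in\mathbb P_k$ solves
\[
(\beta_jp_j,p)=(\theta_jw,p)\qquad\forall p\in\mathbb P_k .
\]
Scaling gives $\|\beta_jp_j\|_{h,\omega_j}\le c\|w\|_{L^2(\omega_j)}$, so $\|Y_hw\|_{h,\Om}\le c\|w\|$. Moreover, $w-Y_hw=\sum_j(\theta_jw-\beta_jp_j)$, and the $j$th term is supported in $\overline\omega_j$ and orthogonal to $\mathbb P_k$. The Bramble--Hilbert lemma on each $\omega_j$ therefore gives
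\begin{equation}\label{eq:moment}
|(\phi,w-Y_hw)|\le ch^s|\phi|_{H^s(\Om)}\|w\|,\qquad\phi\in H^s(\Om),\quad s=0,1,\dots,k+1 .
\end{equation}
We now set $J_h=M_h+Y_h(I-M_h)$ and define $\Pi_h:L^2(\Om)\to X_h$ by
\begin{equation}\label{eq:Pi}
(\nabla\Pi_hv,\nabla\chi)=(v,-\Delta J_h\chi)\qquad\forall\chi\in X_h .
\end{equation}
For a nodal basis function $\chi$, the function $J_h\chi$ is explicit and supported within distance $O(h)$ of the node. So \eqref{eq:Pi} is a discrete Poisson problem whose load vector consists of local integrals of $v$. It does not involve $q$, $\delta$ or $\gamma$.

\begin{lemma}\label{lem:Pi}
The operator $\Pi_h$ is admissible, and for $q\in[0,2]$,
\[
\|(\Pi_h-R_h)v\|_*\le ch^{q+2}\|v\|_{q+2}\qquad\forall v\in\dH{q+2}.
\]
\end{lemma}
\begin{proof}
Since $I-J_h=(I-Y_h)(I-M_h)$, both bounds of Lemma \ref{lem:M} also hold for $J_h$. For $\chi\in X_h$, let $[\chi]=\min(\|\chi\|,h^2\|A_h\chi\|)$. We claim that
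\begin{equation}\label{eq:Jchi}
\|\chi-M_h\chi\|+h^2\|AJ_h\chi\|\le c[\chi].
\end{equation}
The bound by $c\|\chi\|$ is immediate. For the other one, let $z=GA_h\chi$. Then $R_hz=\chi$, $\|z\|_2=\|A_h\chi\|$ and $\|\chi-z\|\le c_0h^2\|A_h\chi\|$. It remains to apply the first bound of Lemma \ref{lem:M} to $\chi-z$ and the second to $z$.

If $\xi\in X_h$ satisfies $|(A_h\xi,\chi)|\le\mu h^{-2}[\chi]$ for all $\chi\in X_h$, then $\|\xi\|_*\le2\mu$, as the choices $\chi=A_h\xi$ and $\chi=A_h^{-1}\xi$ show. By \eqref{eq:Pi} and \eqref{eq:Jchi}, this applies to $\xi=\Pi_hv$ with $\mu=c\|v\|$. For $v\in\dH{q+2}$ with $q=0$ or $q=2$, we use \eqref{eq:moment} and \eqref{eq:Jchi} to get
\[
|(A_h(\Pi_h-R_h)v,\chi)|=|(Av,J_h\chi-\chi)|=|(Av,(I-Y_h)(\chi-M_h\chi))|\le ch^q\|v\|_{q+2}[\chi].
\]
This proves the estimate for these $q$, and interpolation completes the proof.
\end{proof}

The proof uses the regularity of $Av$ rather than that of $v$. In particular, it does not need $\dH4\subset H^4(\Om)$, which fails on general polyhedra.

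\section{Fully discrete scheme and error estimates}\label{sec:full}

\subsection{Convolution quadrature and discrete solution operators}
The quadrature in \eqref{eq:scheme} is $\bar\partial_\tau^\al v_n=\tau^{-\al}\sum_{j=0}^nb_jv_{n-j}$, where $\sum_{j\ge0}b_j\xi^j=(1-\xi)^\al$; see \cite{Lubich}. For $\la>0$, put $e_n(\la)=E_{\al,1}(-\la t_n^\al)$, and define its discrete counterpart $f_n(\la)$ by
\[
f_0=1,\qquad\bar\partial_\tau^\al(f_n-1)+\la f_n=0\quad(n\ge1).
\]
With $z=(1-\xi)/\tau$, this recursion and Lemma \ref{lem:ML} give
\[
\sum_{n\ge1}f_n\xi^n=\frac\xi\tau\,\frac{z^{\al-1}}{z^\al+\la}=\int_0^\infty\frac{\xi}{1+\tau s-\xi}\,\cK_\la(s)\dd s .
\]
Comparing coefficients, we recover the representation (cf.\ \cite{LW,Lizama})
\begin{equation}\label{eq:fn}
f_n(\la)=\int_0^\infty(1+\tau s)^{-n}\cK_\la(s)\dd s .
\end{equation}
The time discretization will enter the error of the backward problem through
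\[
r_n(\la)=\frac{f_n(\la)e_N(\la)}{e_n(\la)}-f_N(\la).
\]

\begin{lemma}\label{lem:time}
Let $\la\ge\la_1$. Then $f_n(\la)\asymp e_n(\la)$ for $0\le n\le N$, and $-r_0(\la)\asymp\tau/\la$. Moreover, there are constants $c_1,c_2>0$ and $x_*\ge1$ such that, for $1\le n\le N$,
\begin{equation}\label{eq:rn}
|r_n(\la)|\le\frac{c_1a_n}{1+\la t_n^\al},\qquad\text{and}\qquad
r_n(\la)\ge\frac{c_2a_n}{1+\la t_n^\al}\quad\text{if }\la t_n^\al\ge x_* .
\end{equation}
\end{lemma}
\begin{proof}
Fix $\la$ and $\tau$. Replace $n$ by a real variable $\nu\ge1$ in the integrals for $e_n$ and $f_n$, call the results $e(\nu)$ and $f(\nu)$, and let $\varepsilon=f-e$. Differentiate in $\nu$ and then substitute $y=\nu\tau s$. With $x=\la(\nu\tau)^\al$ we have $\cK_\la(s)\dd s=\cK_x(y)\dd y$, so
\begin{equation}\label{eq:four}
e=\int_0^\infty\! \ee^{-y}\cK_x\dd y,\quad
\nu e'=-\!\int_0^\infty\! y\ee^{-y}\cK_x\dd y,\quad
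\varepsilon=\int_0^\infty\! D_\nu\cK_x\dd y,\quad
\varepsilon'=\int_0^\infty\! W_\nu\cK_x\dd y .
\end{equation}
Here
\[
D_\nu=(1+y/\nu)^{-\nu}-\ee^{-y},\qquad W_\nu=\nu^{-1}\vartheta \ee^{-y}-\ln(1+y/\nu)D_\nu,
\]
and
\[
\vartheta=y-\nu\ln(1+y/\nu)=\int_0^y\frac{s\dd s}{\nu+s}\in\Big[\frac{y^2}{2(\nu+y)},\frac{y^2}{2\nu}\Big].
\]

\emph{Step 1: size of $\varepsilon$ and of the derivatives.}
Since $(1+y/\nu)^{-\nu}=\ee^{\vartheta-y}$,
\[
\vartheta \ee^{-y}\le D_\nu\le(1+y/\nu)^{-\nu}\min(1,\vartheta).
\]
For $\nu\ge4$, use $(1+y/\nu)^{-\nu}\le(1+y/4)^{-4}$ and $\ln(1+y/\nu)\le y/\nu$. For $1\le\nu\le4$, use $(1+y/\nu)^{-\nu}\le(1+y)^{-1}$ and $\ln(1+y/\nu)\le\ln(2+y)$. In both cases
\begin{equation}\label{eq:dom}
\nu D_\nu(y)+\nu^2|W_\nu(y)|\le c\,y^2(1+y)^{-3}\ln(2+y).
\end{equation}
By Lemma \ref{lem:ML}, $\cK_x(y)\le cx(1+x)^{-2}\max(y^{\al-1},y^{-\al-1})$. Both $y\ee^{-y}$ and the right side of \eqref{eq:dom} are integrable against this maximum. On $1\le y\le2$ we also have $D_\nu\ge c/\nu$ and $\cK_x\ge cx(1+x)^{-2}$. Therefore
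\begin{equation}\label{eq:eps}
\nu\varepsilon\asymp\frac x{(1+x)^2},\qquad \nu|e'|+\nu^2|\varepsilon'|\le\frac{cx}{(1+x)^2}.
\end{equation}
It follows that $f\asymp e\asymp(1+x)^{-1}$, and that $-r_0=\varepsilon(N)\asymp\tau/\la$.

\emph{Step 2: the upper bound in \eqref{eq:rn}.}
The function $\Psi=\ln(f/e)$ is uniformly bounded, and
\begin{equation}\label{eq:Psi}
r_n=f_N\big(\ee^{\Psi(n)-\Psi(N)}-1\big),\qquad
\nu^2\Psi'=\frac{(\nu^2\varepsilon')\,e-(\nu\varepsilon)(\nu e')}{(e+\varepsilon)\,e}.
\end{equation}
By \eqref{eq:eps}, $\nu^2|\Psi'|\le c\min(1,x)\le c\min(1,\la t_n^\al)(\nu/n)^\al$ for $\nu\ge n$. Also
\[
\int_n^N\Big(\frac\nu n\Big)^\al\frac{\mathrm d\nu}{\nu^2}=\frac{1-(n/N)^{1-\al}}{(1-\al)n}\le\frac1{1-\al}\Big(\frac1n-\frac1N\Big).
\]
Since $f_N\asymp1/\la$ and $\la^{-1}\min(1,\la t_n^\al)\asymp t_n^\al/(1+\la t_n^\al)$, the upper bound follows.

\emph{Step 3: the lower bound in \eqref{eq:rn}.}
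We have $x\cK_x(y)\le cy^{\al-1}$, and $x\cK_x(y)\to\pi^{-1}\sin(\al\pi)y^{\al-1}$ as $x\to\infty$. By \eqref{eq:four}, \eqref{eq:dom} and dominated convergence, $xe$, $x\nu e'$, $x\nu\varepsilon$ and $x\nu^2\varepsilon'$ converge as $x\to\infty$, uniformly in $\nu\ge1$. The limit of $xe$ is a positive constant. By \eqref{eq:Psi}, $\nu^2\Psi'$ thus converges uniformly to $\nu^2\Psi_\infty'$, where $\Psi_\infty$ is formed with $s^{\al-1}$ in place of $\cK_\la(s)$:
\[
\Psi_\infty(\nu)=\ln\frac{\int_0^\infty(1+s)^{-\nu}s^{\al-1}\dd s}{\int_0^\infty \ee^{-\nu s}s^{\al-1}\dd s}
=\ln\frac{\nu^\al\Gamma(\nu-\al)}{\Gamma(\nu)} .
\]
Since $(\ln\Gamma)''(s)=\sum_{j\ge0}(s+j)^{-2}\ge1/s$,
\[
\Psi_\infty'(\nu)\le\frac\al\nu+\ln\Big(1-\frac\al\nu\Big)\le-\frac{\al^2}{2\nu^2}.
\]
Hence there is an $x_*\ge1$ such that $\Psi'\le-\al^2/(4\nu^2)$ whenever $x\ge x_*$. If $\la t_n^\al\ge x_*$, this applies on all of $[n,N]$, and \eqref{eq:Psi} gives $r_n\ge\frac{\al^2}4(\frac1n-\frac1N)f_N$. This implies the lower bound.
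\end{proof}

Since $f_N>0$, the scheme \eqref{eq:scheme} has a unique solution for every $\gamma\ge0$, namely $U_n=S_n(A_h)Q_hg^\delta$. Here, for $\la\ge\la_1$,
\begin{equation}\label{eq:S}
S_n(\la):=\frac{f_n(\la)}{\gamma+f_N(\la)}\asymp\frac{\la}{(1+\la t_n^\al)(1+\gamma\la)}\le\min\Big(\la,\frac{1+h^2\la}{\sigma_n}\Big).
\end{equation}
In particular,
\begin{equation}\label{eq:Sop}
\|S_n(A_h)\chi\|\le c\min\big(\|A_h\chi\|,\ \sigma_n^{-1}\|\chi\|_*\big)\qquad\forall\chi\in X_h .
\end{equation}
The error on a single mode, with exact data and no spatial discretization, is
\begin{equation}\label{eq:m}
m_n:=S_ne_N-e_n=\frac{e_n(r_n-\gamma)}{\gamma+f_N},\qquad\text{so that}\qquad|m_n|\asymp S_n|r_n-\gamma|.
\end{equation}

\subsection{Error estimates for the backward problem}
In this subsection $q\in[0,2]$, $\gamma\in[0,1]$, $\delta\ge0$, $0\le n\le N$, and $Q_h$ is admissible. Since $g=F(T)u_0$, the error splits as
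\begin{equation}\label{eq:split}
U_n-u(t_n)=S_n(A_h)Q_h(g^\delta-g)+S_n(A_h)(Q_h-R_h)g+m_n(A_h)P_hu_0+\zeta_n,
\end{equation}
where
\[
\zeta_n=S_n(A_h)\big(R_hF(T)-F_h(T)P_h\big)u_0+\big(F_h(t_n)P_h-F(t_n)\big)u_0 .
\]
Put $\cH_n=h^2(h^2+t_n^\al)^{q/2-1}$. Then $h^2\le c\cH_n$. Also $\cH_n\le\cB_n$, because $s\mapsto s(s+t_n^\al)^{q/2-1}$ is nondecreasing. Lemma \ref{lem:direct} and \eqref{eq:Sop} give
\begin{equation}\label{eq:zeta}
\|\zeta_n\|\le c\cH_n\|u_0\|_q .
\end{equation}

\begin{lemma}\label{lem:upper}
We have $\|m_n(A_h)P_hv\|\le c\cB_n\|v\|_q$ for all $v\in\dH q$.
\end{lemma}
\begin{proof}
Let $n\ge1$. By \eqref{eq:rn}, \eqref{eq:S} and \eqref{eq:m},
\[
|m_n(\la)|\le c(\gamma+a_n)\min\big(\la,(\gamma+t_n^\al)^{-1}\big).
\]
Since $a_n\le t_n^\al$, we have $(\gamma+a_n)/(\gamma+t_n^\al)\le(\gamma+h^2+a_n)/\sigma_n\le1$. This proves the case $q=0$ and shows that $|m_n|\le c$. For $q=2$,
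\[
\|m_n(A_h)P_hv\|\le c(\gamma+a_n)\|A_hR_hv\|+c\|(P_h-R_h)v\|\le c(\gamma+a_n+h^2)\|v\|_2 .
\]
Interpolation gives the other $q$. For $n=0$, write $m_0=S_0r_0-\gamma S_0$. The first term is at most $c\tau$ in modulus, by Lemma \ref{lem:time}. The second satisfies $\gamma S_0\le\min(1,c\gamma\la)$, so the preceding argument bounds its contribution by $c(\gamma+h^2)^{q/2}\|v\|_q$.
\end{proof}

For $n\ge1$, the terms $r_n$ and $\gamma$ in \eqref{eq:m} can cancel at a given frequency. The next proof rules out cancellation in the worst case by comparing two frequencies.

\begin{lemma}\label{lem:lower}
If $\cT_h$ is quasi-uniform, then $\cE_n\ge c(\cB_n+\delta/\sigma_n)$.
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to single modes.}
Since $U_n\in X_h$, Lemma \ref{lem:best} gives $\cE_n\ge c\cH_n$. Let $(\la,\fy)$ be an eigenpair of $A_h$ with $\|\fy\|=1$, and set $v=\la G\fy$. By \eqref{eq:G} and $\la\le ch^{-2}$,
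\begin{equation}\label{eq:test}
R_hv=\fy,\qquad\|v\|_2=\la,\qquad\|v\|\le c,\qquad\|v\|_q\le c\la^{q/2},\qquad(v,\fy)\ge1 .
\end{equation}
Take $u_0=v$ and $g^\delta=g$ in \eqref{eq:split}, and form the inner product with $\fy$. By \eqref{eq:S}, $S_n(\la)\le c\min(\la,\sigma_n^{-1})\le c\la^{q/2}\sigma_n^{q/2-1}$. Together with \eqref{eq:adm} and $\|g\|_2\le c$, this gives
\[
|(S_n(A_h)(Q_h-R_h)g,\fy)|\le ch^2S_n(\la)\le c\la^{q/2}\cH_n .
\]
Using \eqref{eq:zeta} and \eqref{eq:test}, we conclude that
\begin{equation}\label{eq:mode}
\la^{-q/2}|m_n(\la)|\le c(\cE_n+\cH_n)\le c\cE_n\qquad\text{for every eigenvalue $\la$ of $A_h$}.
\end{equation}

\emph{Step 2: regularization and time discretization.}
We claim that
\begin{equation}\label{eq:claim}
\cE_n\ge c(\gamma+h^2+a_n)\sigma_n^{q/2-1},\qquad0\le n\le N .
\end{equation}
Let $L\ge1$ be a constant, fixed below. If $\gamma+a_n\le Lh^2$, the claim follows from $\cE_n\ge c\cH_n$. So assume $\gamma+a_n>Lh^2$, which implies $Lh^2<\sigma_n\le2+T^\al$. For $1\le s\le c_*L$, Lemma \ref{lem:eig} provides an eigenvalue $\la(s)\in[s/\sigma_n,\kappa's/\sigma_n]$, where $\kappa'=\kappa(2+T^\al)$. Then \eqref{eq:S}, \eqref{eq:m} and \eqref{eq:mode} yield
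\[
\cE_n\ge c(s)\,\sigma_n^{q/2-1}\,|r_n(\la(s))-\gamma| .
\]
It suffices to show that the last factor is at least $c(\gamma+a_n)$ for one of three fixed values of $s$.

If $n=0$, then $r_0<0$, and $s=1$ works. If $n\ge1$ and $\gamma\ge2c_1a_n$, then $|r_n-\gamma|\ge\gamma/2$ by \eqref{eq:rn}, and $s=1$ works again. In the remaining case, $n\ge1$ and $\gamma<2c_1a_n$. Since $h^2\le\gamma+a_n$ and $a_n\le t_n^\al$, we have $\sigma_n\le c_3t_n^\al$ with $c_3=2+4c_1$. Thus $s/c_3\le\la(s)t_n^\al\le\kappa's$. Put
\[
s_1=c_3x_*,\qquad c_4=\frac{c_2}{1+\kappa's_1},\qquad s_2=\max\Big(1,\frac{2c_1c_3}{c_4}\Big).
\]
By \eqref{eq:rn}, $r_n(\la(s_1))\ge c_4a_n$ and $r_n(\la(s_2))\le c_4a_n/2$. One of these two numbers therefore differs from $\gamma$ by at least $c_4a_n/4\ge c(\gamma+a_n)$. The values $s_1,s_2$ do not depend on $L$, so we may take $L=\max(1,s_1/c_*,s_2/c_*)$. This proves \eqref{eq:claim}.

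For $n=0$, we also apply \eqref{eq:mode} to an eigenvalue $\la\in[1,\kappa]$. There $|m_0(\la)|\ge c|r_0(\la)|\ge c\tau$, so $\cE_0\ge c\tau$. Hence $\cE_n\ge c\cB_n$ for all $n$.

\emph{Step 3: noise.}
Apply Lemma \ref{lem:eig} with $\Lambda=\epsilon/\sigma_n$, where $\epsilon\le c_*$ is a small constant. The resulting eigenvalue satisfies $\la\asymp1/\sigma_n$ and $h^2\la\le\kappa\max(\epsilon,h_0^2)$. For $v$ as in \eqref{eq:test}, admissibility gives $\|Q_hv-\fy\|\le ch^2\la\le1/2$ when $\epsilon$ and $h_0$ are small. Hence $\|S_n(A_h)Q_hv\|\ge S_n(\la)/2\ge c/\sigma_n$. The choice $u_0=0$, $g^\delta=\delta v/\|v\|$ shows that $\cE_n\ge c\delta/\sigma_n$.
\end{proof}

We can now prove the main theorem. The choice of $Q_h$ affects the order of the error only through the defect
\[
\cD_n=\sup_{\|v\|_{q+2}\le1}\|S_n(A_h)(Q_h-R_h)v\| .
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ritz}. Let $q\in[0,2]$, $\gamma\in[0,1]$, $\delta\ge0$, $N\ge1$ and $0\le n\le N$, and let $\sigma_n$ and $\cB_n$ be given by \eqref{eq:defB}.
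\begin{itemize}
\item[\rm(a)] For every admissible $Q_h$, the scheme \eqref{eq:scheme} satisfies $\cE_n\le c(\cB_n+\delta/\sigma_n+\cD_n)$.
\item[\rm(b)] For $Q_h=\Pi_h$,
\[
\cE_n\le c
\begin{cases}
(\gamma+h^2)^{q/2}+\tau+\dfrac{\delta}{\gamma+h^2},&n=0,\\[3mm]
\dfrac{\gamma+h^2+\tau(T-t_n)t_n^{\al-1}}{(\gamma+h^2+t_n^\al)^{1-q/2}}+\dfrac{\delta}{\gamma+h^2+t_n^\al},&n\ge1 .
\end{cases}
\]
\item[\rm(c)] If $\cT_h$ is quasi-uniform, then the reverse inequalities in {\rm(a)} and {\rm(b)} hold as well.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\|u_0\|_q\le1$. The first term in \eqref{eq:split} is bounded by $c\delta/\sigma_n$, by \eqref{eq:Sop} and \eqref{eq:adm}. The second is bounded by $c\cD_n$, since $\|g\|_{q+2}\le c$. The last two are bounded by $c\cB_n$, by Lemma \ref{lem:upper} and \eqref{eq:zeta}. This proves (a). For $Q_h=\Pi_h$, Lemma \ref{lem:Pi} and \eqref{eq:Sop} give
\[
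\cD_n\le ch^{q+2}\sigma_n^{-1}\le ch^2\sigma_n^{q/2-1}\le c\cB_n,
\]
which proves (b). In view of Lemma \ref{lem:lower}, part (c) only requires $\cD_n\le c\cE_n$. Since $F(T):\dH q\to\dH{q+2}$ is an isomorphism, \eqref{eq:split} with $g^\delta=g$ gives $\cD_n\le c(\cE_n+\cB_n)\le c\cE_n$.
\end{proof}

\subsection{The scheme with the $L^2$ projection}
We turn to the scheme of \cite{ZZ20}. To \emph{split} an element means to replace it by the $d+1$ simplices that join its barycentre to its faces. Splitting any set of elements preserves \eqref{eq:ritz}, and it preserves quasi-uniformity with $\rho$ replaced by $\rho/(d+1)$.

\begin{theorem}\label{thm:Ph}
Let $Q_h=P_h$, let $\cT_h$ be quasi-uniform, and let the parameters be as in Theorem \ref{thm:main}. Then
\begin{equation}\label{eq:Ph}
\cE_n\le c\Big(\cB_n+\frac{\delta+h^2}{\sigma_n}\Big).
\end{equation}
Conversely, one can split some elements of $\cT_h$, chosen according to $\sigma_n$, so that on the new mesh
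\begin{equation}\label{eq:bad}
\|S_n(A_h)(P_h-R_h)\fy_1\|\ge c\,\frac{h^2}{\sigma_n}.
\end{equation}
On this mesh the reverse of \eqref{eq:Ph} holds for every $q\in[0,2]$.
\end{theorem}
\begin{proof}
By \eqref{eq:adm} and \eqref{eq:Sop}, $\cD_n\le ch^2/\sigma_n$, so \eqref{eq:Ph} follows from Theorem \ref{thm:main}(a). Its reverse follows from \eqref{eq:bad} and Theorem \ref{thm:main}(c). To prove \eqref{eq:bad}, we compare two refinements of $\cT_h$ against an oscillating function.

Let $\ell=\max(Lh,\min(\sigma_n^{1/2},1))$, where $L$ is a large constant and $h_0\le1/L$. Fix $\psi\in C_c^\infty(\Om)$ with $\psi=1$ on $B(x_0,2\ell_0)$ and a unit vector $\mathbf b$, and set
\[
\phi=A\big(\ell^2\psi(x)\cos(\mathbf b\cdot x/\ell)\big).
\]
Then $\phi=\cos(\mathbf b\cdot x/\ell)$ on $B(x_0,2\ell_0)$. Since $\ell\le1$, we have, with constants independent of $L$,
\begin{equation}\label{eq:phi}
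\|G\phi\|\le c\ell^2,\qquad\|\phi\|\le c,\qquad\|\phi\|_2\le c\ell^{-2},\qquad\int_{B(x_0,\ell_0)}|\phi|\dd x\ge c .
\end{equation}

For $K\in\cT_h$, let $\chi_K$ be the hat function of the barycentre of $K$ after splitting. It vanishes on $\partial K$ and outside $K$, and functions in $X_h$ are affine on $K$. So the $\chi_K$ are orthogonal to $X_h$ and to each other for $(\nabla\cdot,\nabla\cdot)$. Form $\cT_h^\pm$ by splitting the elements with $\pm(\phi,\chi_K)>0$. The corresponding Ritz projections satisfy
\[
R_h^\pm\fy_1=R_h\fy_1+\sum_{K:\ \pm(\phi,\chi_K)>0}w_K\chi_K,\qquad w_K=\frac{\la_1(\fy_1,\chi_K)}{\|\nabla\chi_K\|^2}>0 .
\]
Suppose that $K$ meets $B(x_0,\ell_0)$. Then $\fy_1\ge c$ on $K$, $\int\chi_K\dd x=|K|/(d+1)$ and $\|\nabla\chi_K\|^2\le ch^{-2}|K|$, so $w_K\ge ch^2$. The oscillation of $\phi$ on $K$ is at most $h/\ell\le1/L$, so $(d+1)|(\phi,\chi_K)|\ge\int_K|\phi|\dd x-|K|/L$. By \eqref{eq:phi}, for all large $L$,
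\[
\big((R_h^+-R_h^-)\fy_1,\phi\big)=\sum_{K\in\cT_h}w_K|(\phi,\chi_K)|\ge c_5h^2,
\]
with $c_5$ independent of $L$. Hence $|(\fy_1-R_h^\pm\fy_1,\phi)|\ge c_5h^2/2$ for one of the two signs. We select that mesh, and from now on all discrete operators refer to it.

By \eqref{eq:ritz} and \eqref{eq:phi},
\[
|(\fy_1-P_h\fy_1,\phi)|=|(\fy_1-P_h\fy_1,\phi-P_h\phi)|\le ch^4\ell^{-2}\le cL^{-2}h^2 .
\]
Fix $L$ so that this is at most $c_5h^2/4$. Then $\ell^2\asymp\sigma_n$, and $\xi=(P_h-R_h)\fy_1$ satisfies
\[
\tfrac14c_5h^2\le|(\xi,P_h\phi)|\le\|S_n(A_h)\xi\|\,\|S_n(A_h)^{-1}P_h\phi\| .
\]
By \eqref{eq:S}, $S_n(\la)^{-1}\le c(\la^{-1}+\sigma_n^2\la)$. Also $\|A_hP_h\phi\|\le c\|\phi\|_2$, by \eqref{eq:adm} and $A_hR_h=P_hA$. With \eqref{eq:G} and \eqref{eq:phi} we obtain
\[
\|S_n(A_h)^{-1}P_h\phi\|\le c\big(\|G_h\phi\|+\sigma_n^2\|\phi\|_2\big)\le c(\ell^2+h^2+\sigma_n^2\ell^{-2})\le c\sigma_n ,
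\]
and \eqref{eq:bad} follows.
\end{proof}

\begin{remark}
Take $u_0=\fy_1$ and exact data. On the mesh given by Theorem \ref{thm:Ph} for $n=0$, the splitting \eqref{eq:split} with $q=2$ and \eqref{eq:bad} give
\[
\|U_0-u_0\|\ge c\,\frac{h^2}{\gamma+h^2}-C(\gamma+h^2+\tau).
\]
The condition $h^2/\gamma\to0$ in the convergence result of \cite{ZZ23} is therefore necessary on general quasi-uniform meshes, even for this initial value and without noise. On special meshes the defect $\cD_n$ of $P_h$ may be smaller. Theorem \ref{thm:main} gives the order of the error in terms of $\cD_n$ on each quasi-uniform mesh.
\end{remark}

\section{Choice of parameters and convergence rates}\label{sec:param}
We first compare Theorem \ref{thm:main} with the limits in Lemma \ref{lem:minimax}. In this section the constants may also depend on $q$.

\begin{corollary}\label{cor:rate}
Let $Q_h=\Pi_h$, $q\in(0,2]$, $0<\delta\le1$ and $\sigma_*=t_n^\al+\delta^{2/(q+2)}$. Suppose that $\gamma+h^2\asymp\delta\sigma_*^{-q/2}$. Suppose also that $\tau\le c\delta^{q/(q+2)}$ if $n=0$, and that $a_n\le c\delta\sigma_*^{-q/2}$ if $n\ge1$. Then $\cE_n\asymp\delta/\sigma_*$, which is the best order attainable by any method.
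\end{corollary}
\begin{proof}
We have $\delta\sigma_*^{-q/2}\le\delta^{2/(q+2)}$, and the two sides are comparable when $t_n^\al\le\delta^{2/(q+2)}$. Hence $\sigma_n\asymp\sigma_*$. Now apply Theorem \ref{thm:main}(b) and Lemma \ref{lem:minimax}.
\end{proof}

\begin{remark}
For $n=0$ one may take $\gamma=0$ and a quasi-uniform mesh with $h\asymp\delta^{1/(q+2)}$. Then $\dim X_h\asymp\delta^{-d/(q+2)}$. By Lemma \ref{lem:minimax}, no space whose dimension has smaller order allows the accuracy $\delta^{q/(q+2)}$. In contrast, for $Q_h=P_h$ on the meshes of Theorem \ref{thm:Ph}, this accuracy forces $\sigma_0\le c\delta^{2/(q+2)}$ and $h^2\le c\sigma_0\delta^{q/(q+2)}\le c\delta$. In that case $\dim X_h\ge c\delta^{-d/2}$.
\end{remark}

For $u_0\in L^2(\Om)$ there is no uniform rate at $t=0$, but convergence can be characterized.

\begin{corollary}
Let $Q_h=\Pi_h$ and $u_0\in L^2(\Om)$. Then $\max_{0\le n\le N}\|U_n-u(t_n)\|\to0$, uniformly over $\|g^\delta-g\|\le\delta$, along any sequence of parameters with
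\begin{equation}\label{eq:conv}
\gamma\to0,\qquad h\to0,\qquad\tau\to0,\qquad\frac{\delta}{\gamma+h^2}\to0 .
\end{equation}
Conversely, on quasi-uniform meshes, \eqref{eq:conv} is necessary for this convergence to hold for every $u_0\in L^2(\Om)$.
\end{corollary}
\begin{proof}
Write $u_0=(u_0-v)+v$ with $v\in\dH2$, and apply Theorem \ref{thm:main}(b) with $q=0$ and $q=2$. Since $a_n\le\tau^\al$, linearity gives
\[
\max_n\|U_n-u(t_n)\|\le c\Big(\|u_0-v\|+(\gamma+h^2+\tau^\al)\|v\|_2+\frac\delta{\gamma+h^2}\Big).
\]
Sufficiency follows by density. For the converse, the noise-free error operators are uniformly bounded on $L^2(\Om)$, and the unit ball of $\dH2$ is compact in $L^2(\Om)$. So convergence for every $u_0$ implies $\cE_0\to0$ for $q=2$. Theorem \ref{thm:main}(c) then yields \eqref{eq:conv}.
\end{proof}

Finally, the restriction $q\le2$ comes from the linear elements and from the term $\gamma U_0$. Since $\gamma=0$ is allowed, it disappears for spaces of higher order.

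\begin{theorem}\label{thm:high}
Let $\Om$ be smooth and $k\ge1$. Let $X_h\subset H_0^1(\Om)$ be any finite-dimensional space that satisfies \eqref{eq:ritz} and $\|v-R_hv\|\le ch^{k+1}\|v\|_{k+1}$ for $v\in\dH{k+1}$. Take $\gamma=0$ and $Q_h=\Pi_h$, constructed with moments of degree $k$. Then
\[
\cE_0\le c\big(h^q+\tau+\delta h^{-2}\big)\qquad\text{for all }q\in[0,k+1].
\]
For $q>0$, the choice $h\asymp\delta^{1/(q+2)}$, $\tau\le c\delta^{q/(q+2)}$ gives the optimal rate $\delta^{q/(q+2)}$.
\end{theorem}
\begin{proof}
Lemmas \ref{lem:direct} and \ref{lem:Pi} use no property of $X_h$ beyond \eqref{eq:ritz}. In \eqref{eq:split} with $n=0$, the first term is therefore at most $c\delta h^{-2}$. The third is at most $c\tau\|u_0\|$, since $m_0=S_0r_0$. The sum of the other two is linear in $u_0$ and bounded by $c\|u_0\|$. By interpolation, it suffices to bound this sum by $ch^{k+1}\|u_0\|_{k+1}$.

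The hypothesis gives $\|(G-G_h)v\|\le ch^{k+1}\|v\|_{k-1}$, so \eqref{eq:Z} gives $\|Z(w)v\|\le ch^{k+1}\|v\|_{k-1}$. Thus \eqref{eq:dir2} holds with right side $ch^{k+1}\|v\|_{k-1}$. Together with $\|u_0-P_hu_0\|\le\|u_0-R_hu_0\|$, this yields $\|\zeta_0\|\le ch^{k+1}\|u_0\|_{k+1}$. Since $\Om$ is smooth, $\dH{k+1}\subset H^{k+1}(\Om)$. Using \eqref{eq:moment} with $s=k+1$ in the proof of Lemma \ref{lem:Pi}, we obtain
\[
\|S_0(A_h)(\Pi_h-R_h)g\|\le c\|A_h(\Pi_h-R_h)g\|\le ch^{k+1}\|Ag\|_{k+1}\le ch^{k+1}\|u_0\|_{k+1}.
\]
Optimality of the rate follows from Lemma \ref{lem:minimax}.
\end{proof}

\begin{remark}
As in \cite{ZZ20}, integrals of the observation are assumed to be evaluated exactly. Our proofs use the spectral decomposition of a time-independent operator, and they do not cover the time-dependent and semilinear models of \cite{ZZ23,WYZa}.
\end{remark}

\end{document}
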